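\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\de}{\operatorname{d}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tm}{\mathfrak{t}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmeet}{t_{\rm meet}}
\newcommand{\cons}{\tau_{\rm cons}}
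\newcommand{\coal}{\tau_{\rm coal}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{center}
{\Large\bf Limit laws for voter models on subcritical\\[1mm] inhomogeneous random graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fernley and Ortgiese found the expected consensus time of the classical and the discursive voter model on a subcritical scale-free random graph, up to unspecified powers of $\log N$. We determine the exact asymptotics for both models, for every value of the temperature parameter and throughout their subcritical range. There are no logarithmic corrections. The conditional law of the rescaled consensus time, given the graph, converges together with all its moments. In the phases governed by the largest stars, the limit is a weighted maximum of Wright--Fisher absorption times. In the other phases it is built from a Poisson process of double stars: the consensus time is asymptotically Fr\'echet, and its conditional mean stays random in the limit. We identify all constants and include the phase boundaries.
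\end{abstract}

\section{Introduction}

In the voter model, each vertex of a graph holds one of two opinions and repeatedly replaces it by the opinion of a neighbour. On a finite graph every component eventually becomes unanimous. The time $\cons$ at which the last one does so is the consensus time.

Fernley and Ortgiese \cite{FO} studied this time on subcritical inhomogeneous random graphs $G_N$ with $N$ vertices and power-law degrees. They considered two dynamics, the classical and the discursive one, in which a vertex $v$ is active at rate $\de(v)^\theta$. Their two main theorems say that, with high probability,
\begin{equation}\label{eq:FO}
N^{\bc}(\log N)^{-K}\le \E(\cons\mid G_N)\le N^{\bc}(\log N)^{K},
\end{equation}
for an explicit exponent $\bc$ and an unspecified constant $K$. They also found the two structures responsible for the exponent: the star around the vertex of largest degree, and double stars, in which two vertices of large degree are joined by a short path.

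To our knowledge, \eqref{eq:FO} is still the best estimate for these graphs. Later work concerns supercritical graphs \cite{F1} and evolving graphs \cite{F2}. Orders without logarithmic losses have recently been obtained for the largest component of critical and supercritical Erd\H{o}s--R\'enyi graphs \cite{KPT} and for the giant component of hyperbolic graphs \cite{FH}. The subcritical problem is different in kind, because $\cons$ is a maximum over many components, and the slowest need not be the largest.

In this paper we replace \eqref{eq:FO} by a limit theorem, under the same assumptions. We show that $\E(\cons\mid G_N)/N^{\bc}$ converges in distribution to a positive and finite limit, which is constant in some phases and random in the others. We also find the limiting conditional law of $\cons/N^\bc$. For example, take the standard voter model ($\theta=0$) with initial density $u$, and graph parameters $\beta,\gamma$ as defined below. With $\nu=\beta/(1-2\gamma)$ and $\alpha=(2-2\gamma)/\gamma$, we obtain
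\[
\p\big(\cons\le tN^{1/\alpha}\big)\longrightarrow
\exp\bigg(-u(1-u)\,\frac{\beta\,\Gamma(1/\gamma)^2}{(1-\gamma)^2}
\Big(\frac{2\beta}{(1-\gamma)(1-\nu)\,t}\Big)^{\alpha}\sum_{k\ge1}k^{\alpha}\nu^{k-1}\bigg).
\]

From \cite{FO} we take the picture of stars and double stars, and the idea of controlling a component through the hitting time of its centre and the leaves around it. The additional work is to find the limit law on each component that can be the slowest, with tail bounds that lose no logarithm, and to prove a Poisson limit for the double stars. For results on the sizes of subcritical components, see \cite{J1,LS}.

\medskip
{\bf Notation.} We write $[N]=\{1,\dots,N\}$, $\de(v)$ for the degree of $v$ and $\sC(v)$ for its component. An event holds with high probability (whp) if its probability tends to $1$. We write $x_N\sim y_N$ if $x_N/y_N\to1$, and $x_N=\tO(y_N)$ if $x_N\le y_N(\log N)^K$ for a constant $K$ and large $N$. Constants may depend on $\beta,\gamma,\theta$, and $C$ may change from line to line.

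\section{Main results}\label{sec:main}

The models are those of \cite{FO}.

\begin{definition}
Let $G$ be a finite simple graph and $\theta\in\mathbb R$. Give the vertices masses $m$ and the edges conductances $c$ in one of two ways:
\begin{align*}
\text{classical model:}\quad& m(x)=\de(x)^{1-\theta}, && c(xy)=1;\\
\text{discursive model:}\quad& m(x)=1, && c(xy)=\tfrac12\big(\de(x)^{\theta-1}+\de(y)^{\theta-1}\big).
\end{align*}
In the \emph{voter model}, $x$ adopts the opinion of each neighbour $y$ at rate $c(xy)/m(x)$. The initial opinions are independent Bernoulli$(u)$ variables, with $u\in(0,1)$ fixed. The \emph{consensus time} $\cons$ is the first time at which opinions are constant on every component.
\end{definition}

\begin{definition}
Let $\beta,\gamma>0$ with $\beta+2\gamma<1$, and put $p_{ij}=\beta N^{2\gamma-1}(ij)^{-\gamma}$. We write $G_N\in\cG_{\beta,\gamma}$ if $G_N$ has vertex set $[N]$ and independent edges, with probabilities $q_{ij}\in(0,\frac12)$ satisfying $\sum_{i\ne j}(p_{ij}-q_{ij})^2/p_{ij}\to0$. The case $q_{ij}=p_{ij}$ is the Chung--Lu graph.
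\end{definition}

To describe the constants, set
\[
\omega=\frac{\beta}{1-\gamma},\qquad \rho=\frac{1-\gamma}{\gamma}>1,\qquad \nu=\frac{\beta}{1-2\gamma}<1 .
\]
Let $\p(W>x)=(x/\omega)^{-\rho}$ for $x\ge\omega$, and let $\xi$ be mixed Poisson with parameter $W$, so that $\E\xi=\E W=\nu$. Let $\T$ be a Galton--Watson tree with offspring law $\xi$. Let $d_1,d_2,\dots$ be independent copies of $1+\xi^*$, where $\xi^*$ is the size-biased version of $\xi$.

Given a finite tree $B$ with root $o$, attach a new vertex $h$ to $o$. Define $m$ and $c$ on $B\cup\{h\}$ as above, but with $\de(h)$ replaced by a number $D$. Make $(B\cup\{h\})^2$ an electrical network by giving conductance $c(xx')m(y)$ to the edges $\{(x,y),(x',y)\}$ and $\{(y,x),(y,x')\}$. Let $\Capa_D(B)$ be the effective conductance between the diagonal and the set of pairs with exactly one coordinate equal to $h$. For the classical model with $\theta\ge1$ and the discursive model with $\theta\le1$, all conductances converge as $D\to\infty$, and we put $\Capa(B)=\lim_{D}\Capa_D(B)$. We will see that $0<\E\Capa(\T)<\infty$.

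\begin{definition}\label{def:limits}
Given positive constants $\bc,\chi,\kappa,J$, put
\[
\alpha=\frac1{\bc},\qquad \Lambda=\frac{\beta\,\omega^{2\rho}\kappa^{\alpha}J}{2(1-\gamma)^2},\qquad
\mathsf S=\chi\sup_{i\ge1}i^{-\bc}\,\Theta_i,\qquad \mathsf D=\sup_{j\ge1}\sigma_jY_j ,
\]
where the following ingredients are all independent.
\begin{itemize}
\item Each $\Theta_i$ is the time at which the Wright--Fisher diffusion with generator $\frac12z(1-z)\partial_z^2$, started at $u$, hits $\{0,1\}$.
\item $\Pi=(\sigma_1>\sigma_2>\cdots)$ is a Poisson process on $(0,\infty)$ with on average $\Lambda t^{-\alpha}$ points above $t$.
\item Each $Y_j$ is nonnegative, with $\p(Y_j>t)=2u(1-u)e^{-t}$ for $t\ge0$.
\end{itemize}
We say that $\cons/N^\bc$ has \emph{quenched limit} $X$ if, jointly for any finitely many $t,p>0$,
\[
\p(\cons\le tN^\bc\mid G_N)\xrightarrow{\ d\ }\p(X\le t\mid\Pi),\qquad
N^{-p\bc}\,\E(\cons^p\mid G_N)\xrightarrow{\ d\ }\E(X^p\mid\Pi)<\infty .
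\]
\end{definition}

Thus $\Pi$ is the randomness of the graph that survives in the limit. Our first theorem treats the classical model.

\begin{theorem}\label{thm:classical}
Let $G_N\in\cG_{\beta,\gamma}$, $u\in(0,1)$ and $\theta\in\mathbb R$. For the classical voter model, $\cons/N^\bc$ has quenched limit $X$, where
\[
(\bc,X)=\begin{cases}
(\gamma,\ \mathsf S)&\theta\ge1,\\
(\gamma\theta,\ \mathsf S)&\frac1{2-2\gamma}<\theta<1,\\
\big(\frac{\gamma}{2-2\gamma},\ \mathsf S\vee\mathsf D\big)&\theta=\frac1{2-2\gamma},\\
\big(\frac{\gamma}{2-2\gamma},\ \mathsf D\big)&0\le\theta<\frac1{2-2\gamma},\\
\big(\frac{\gamma(1-\theta)}{2-2\gamma},\ \mathsf D\big)&\theta<0 .
\end{cases}
\]
The constants are
\[
\kappa=\begin{cases}\E[(1+\xi)^{1-\theta}]/(1-\nu)&\theta>0,\\ 2/(1-\nu)&\theta=0,\\ 1&\theta<0,\end{cases}
\qquad
\chi=\begin{cases}\kappa^2\omega/\E\Capa(\T)&\theta\ge1,\\ \kappa^2\omega^\theta/2&\theta<1,\end{cases}
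\]
and $\displaystyle J=\frac{\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)}\sum_{k\ge1}k^\alpha\nu^{k-1}$.
\end{theorem}

The same two limits occur for the discursive model, in different phases.

\begin{theorem}\label{thm:discursive}
Let $G_N\in\cG_{\beta,\gamma}$, $u\in(0,1)$ and $\theta\in\mathbb R$. For the discursive voter model, $\cons/N^\bc$ has quenched limit $X$, where
\[
(\bc,X)=\begin{cases}
\big(\frac{\gamma}{2-2\gamma},\ \mathsf D\big)&\theta>\frac{3-4\gamma}{2-2\gamma},\\
\big(\frac{\gamma}{2-2\gamma},\ \mathsf S\vee\mathsf D\big)&\theta=\frac{3-4\gamma}{2-2\gamma},\\
(\gamma(2-\theta),\ \mathsf S)&1<\theta<\frac{3-4\gamma}{2-2\gamma},\\
(\gamma,\ \mathsf S)&2\gamma<\theta\le1,\\
(\gamma,\ \mathsf S\vee\mathsf D)&\theta=2\gamma,\\
\big(\frac{\gamma(2-\theta)}{2-2\gamma},\ \mathsf D\big)&\theta<2\gamma .
\end{cases}
\]
Here $\kappa=1/(1-\nu)$. For $\theta>1$,
\[
\chi=\frac{\kappa^2\omega^{2-\theta}}2,\qquad
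J=\frac{\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)}\sum_{j\ge2}\nu^j\,\E\bigg[\Big(\sum_{i=1}^{j-1}\frac{2}{d_i^{\theta-1}+d_{i+1}^{\theta-1}}\Big)^{\alpha}\bigg],
\]
and for $\theta\le1$,
\[
\chi=\frac{\kappa^2\omega}{\E\Capa(\T)},\qquad
J=\frac\rho2\int_0^1\Big(\frac{2z(1-z)}{z^{\theta-1}+(1-z)^{\theta-1}}\Big)^{\alpha}\frac{{\rm d}z}{(z(1-z))^{\rho+1}} .
\]
\end{theorem}

In both theorems $\chi$ is needed only when $\mathsf S$ appears, and $J$ only when $\mathsf D$ appears.

\begin{corollary}\label{cor:mean}
For both models and every $\theta$, we have $\E(\cons\mid G_N)/N^\bc\xrightarrow{d}Z:=\E(X\mid\Pi)$, and $0<Z<\infty$ almost surely. If $X=\mathsf S$, then $Z$ is constant. Otherwise $Z$ has unbounded support. If $X=\mathsf D$, then for $t>0$
\[
\p(\cons\le tN^\bc)\to\exp\big(-2u(1-u)\Lambda\,\Gamma(1+\alpha)\,t^{-\alpha}\big).
\]
\end{corollary}

\begin{proof}
When $\mathsf D$ appears, $Z\ge2u(1-u)\sigma_1$. The last formula is $\E\prod_j(1-2u(1-u)e^{-t/\sigma_j})$, computed by the exponential formula for Poisson processes. The rest is immediate from the theorems.
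\end{proof}

\begin{remark}[Sharpness]
The logarithms in \eqref{eq:FO} can therefore be replaced by any function tending to infinity. When $\mathsf D$ appears, the one in the upper bound cannot be replaced by a constant. We do not determine the unconditional mean $\E\cons$. It can be of larger order: if $X=\mathsf D$ and $\bc\ge1$, then $\E\mathsf D=\infty$, and Fatou's lemma gives $\E\cons/N^\bc\to\infty$.
\end{remark}

\begin{remark}[Dominating contributions]
The $i$th term of $\mathsf S$ is the rescaled consensus time of $\sC(i)$. Each point $\sigma_j$ is the rescaled time scale of a double star. Its two halves quickly become unanimous, disagree with probability $2u(1-u)$, and then need an exponential time to agree. In the classical model, connecting paths of every length contribute to $J$. In the discursive model, only paths with at least three edges contribute when $\theta>1$, and only single edges when $\theta<1$.
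\end{remark}

Section~\ref{sec:duality} proves limit theorems for coalescing random walks on general networks. Section~\ref{sec:structure} describes the random graph around its vertices of large degree. Section~\ref{sec:voter} combines the two and proves both theorems at once.

\section{Duality and bounds on the coalescence time}\label{sec:duality}

A \emph{network} is a finite connected graph with positive masses $m(x)$ and conductances $c(xy)$. Its random walk jumps from $x$ to $y$ at rate $c(xy)/m(x)$. With $M=\sum_xm(x)$, the walk is reversible for $\pi=m/M$, and its Dirichlet form is $\cE(f)=M^{-1}\sum_{xy}c(xy)(f(x)-f(y))^2$, summed over edges. We write $\trel$ for the relaxation time, $T_A$ for hitting times, $R(x,y)$ for effective resistances and $p_t(x,y)=\p_x(X_t=y)/\pi(y)$. A connected subgraph is a network with the inherited masses and conductances.

A system of $k$ independent walks is reversible with the same $\trel$. For $k=2$ it is the walk on the product network, with masses $m(x)m(y)$ and conductances $c(xx')m(y)$. Let $\tau_k$ be the first time that two of the $k$ walks meet. Let $t_k$ be the maximum of $\E\tau_k$ over starting points, and $\tm_k$ its value when the walks start independently from $\pi$. We abbreviate $\tmeet=t_2$ and $\tm=\tm_2$.

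Start coalescing walks from all vertices. Let $K_t$ be their number at time $t$, and $\coal=\inf\{t:K_t=1\}$. Duality \cite{Lig} gives
\begin{equation}\label{eq:dual}
\p(\cons\le t)=\E\big[u^{K_t}+(1-u)^{K_t}\big],\qquad\text{so}\qquad \p(\cons>t)\le\p(\coal>t).
\end{equation}
The system is monotone in its initial set, so $\p(\coal>t)$ is submultiplicative. Hence
\begin{equation}\label{eq:submult}
\p(\coal>s)\le 1/e\quad\Longrightarrow\quad\p(\coal>t)\le e^{1-t/s}\ \text{ for all }t .
\end{equation}
The system can also be built from independent walks, by removing a walk when it meets a surviving walk with a smaller label. No two survivors have met. On a network with at most $N$ vertices, a union bound and the submultiplicativity of $\max\p(\tau_k>t)$ therefore give
\begin{equation}\label{eq:union}
\p(K_t\ge k)\le N^k e^{1-t/(et_k)} .
\end{equation}

For the walk started at $x$, the expected time at $y$ before $T_h$ is at most $m(y)R(x,h)$. Thus
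\begin{equation}\label{eq:hit}
\E_xT_h\le R(x,h)\,m\big(\{y:\ y\text{ can be reached from }x\text{ without visiting }h\}\big).
\end{equation}
We also use that $\tmeet\le\max_{x,y}\E_xT_y$ \cite[Proposition 14.5]{AF}.

Asymptotic statements in this section refer to a sequence of networks with at most $N$ vertices and $\min\pi\ge N^{-C}$. They hold for every such sequence, and hence uniformly. Since $|p_t-1|\le e^{-t/\trel}/\min\pi$, we have $p_t=1+O(1/N)$ for $t\ge\trel\log^2N$. Consequently
\begin{equation}\label{eq:worst}
t_k\le\trel\log^2N+(1+o(1))\,\tm_k\qquad\text{uniformly in }k\le\log^3N .
\end{equation}

\subsection{Bounds on meeting times}

The first lemma is classical, see \cite[Proposition 3.41]{AF}. We prove the form that we need. Applying such principles to the product network is also central to \cite{FH,KPT}.

\begin{lemma}\label{le:var}
For a finite irreducible reversible chain and a nonempty proper subset $A$,
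\[
\E_\pi T_A=\max\{1/\cE(g):\ g|_A=0,\ \pi(g)=1\}=\min\{I(\mu):\ \mu\text{ a probability measure on }A\},
\]
where $I(\mu)=\int_0^\infty\sum_{x,y}\mu(x)\mu(y)(p_t(x,y)-1)\dd t$. The maximum is attained by $g_*(x)=\E_xT_A/\E_\pi T_A$.
\end{lemma}

\begin{proof}
Let $Q$ be the generator, and let $\varphi_j$, $j\ge1$, be orthonormal eigenfunctions of $-Q$ for its positive eigenvalues $\lambda_j$. Then $I(\mu)=\sum_j\mu(\varphi_j)^2/\lambda_j$. For admissible $g$ and $\mu$, Cauchy--Schwarz gives
\[
1=\pi(g)-\mu(g)=-\sum_j\langle g,\varphi_j\rangle_\pi\,\mu(\varphi_j)\le\sqrt{\cE(g)I(\mu)} .
\]
The function $-Qg_*$ equals $1/\E_\pi T_A$ off $A$, is nonpositive on $A$, and has mean zero. So it equals $(1-\mu_*/\pi)/\E_\pi T_A$ for a probability measure $\mu_*$ on $A$. Pairing with $g_*$ gives $\cE(g_*)=1/\E_\pi T_A$. Pairing with each $\varphi_j$ gives $I(\mu_*)=(\E_\pi T_A)^2\cE(g_*)=\E_\pi T_A$.
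\end{proof}

\begin{lemma}\label{le:hub}
Fix a vertex $h$ and let $H=\max_x\E_xT_h$. Then $\trel\le H$, and the function $g(x,y)=\E_{x,y}\tau_2/\tm$ satisfies
\begin{equation}\label{eq:hub}
\sum_x\pi(x)\big(g(h,x)-1\big)^2\le 4H/\tm .
\end{equation}
In particular $\tm\le4H/\pi(h)$. If $h$ has $l$ neighbours of mass $1$ joined to it with conductance $c_0$, then
\begin{equation}\label{eq:leaves}
\tm\le\frac{32HM}{l}+\frac{8M^2}{l\,(m(h)+1)\,c_0}.
\end{equation}
\end{lemma}

\begin{proof}
The principal eigenvalue of the walk killed at $h$ is the reciprocal of the mean hitting time from a quasi-stationary law, so it is at least $1/H$. Thus $\|f-f(h)\|_\pi^2\le H\cE(f)$ for all $f$, which implies $\trel\le H$.

By Lemma~\ref{le:var}, $g$ has mean $1$ and Dirichlet form $1/\tm$ in the product network. Applying the last inequality to each $g(\cdot,y)$ shows that $g(x,y)-g(h,y)$ has squared $L^2(\pi\otimes\pi)$-norm at most $H/\tm$. The Poincar\'e inequality gives the same bound for $g-1$. The triangle inequality proves \eqref{eq:hub}, and the term $x=h$ gives $\tm\le4H/\pi(h)$.

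If $\tm>32HM/l$, then by \eqref{eq:hub} at least $l/2$ of the given neighbours $v$ have $g(h,v)\ge1/2$. The edges from $(h,v)$ to $(h,h)$ and to $(v,v)$ then show that $M^2/\tm\ge l(m(h)+1)c_0/8$.
\end{proof}

\subsection{Networks that mix before the walks meet}

Let $K^\infty_t$ be the number of blocks in Kingman's coalescent, which jumps from $k$ to $k-1$ at rate $\binom k2$. Limits of the following kind go back to Cox \cite{Cox}, and the re-mixing argument in Step 3 is the usual one; see also \cite{CCC,Oli}, and \cite{KMS} for the order of $\E\coal$. The general criterion in \cite{Oli} involves the product of the largest jump rate and the largest stationary probability, which is not small on our stars. We therefore give a direct proof, under a strong separation of time scales.

\begin{proposition}\label{prop:kingman}
Suppose that $\trel\le N^{-\varepsilon}\tm$ for some $\varepsilon>0$. Then $K_{t\tm}\xrightarrow{d}K_t^\infty$ and $\p(\cons\le t\tm)\to\p(\Theta_1\le t)$ for every $t>0$. Moreover, for large $N$ we have $\p(\coal>t\tm)\le e^{1-t/6}$ for all $t$.
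\end{proposition}

\begin{proof}
\emph{Step 1: an upper bound on $\tm_k$.} Let $\mu$ be the optimal measure of Lemma~\ref{le:var} for the diagonal of the product network, viewed as a measure on vertices. For $i=1,2$ put
\[
f_i(t)=\sum_{x,y}\mu(x)\mu(y)(p_t(x,y)-1)^i .
\]
Then $\tm=\int(2f_1+f_2)$ and $f_1^2\le f_2$. Also $f_1(t)=\sum_j\mu(\varphi_j)^2e^{-\lambda_jt}\ge0$. Since $\frac1{\lambda_j\lambda_l}\le\frac{2\trel}{\lambda_j+\lambda_l}$, we get
\[
\Big(\int f_1\Big)^2\le2\trel\int f_1^2\le2\trel\tm .
\]
For $k$ walks and a pair $\{i,j\}$, let $\mu^{ij}$ be the law under which $x_i=x_j$ has law $\mu$ and the other coordinates are independent with law $\pi$. Integrate the $k$-walk kernel minus $1$ against $\mu^{ij}\otimes\mu^{i'j'}$. The result is $2f_1+f_2$ if the pairs are equal, $f_1$ if they share one index, and $0$ otherwise. Lemma~\ref{le:var}, applied to the average of the $\mu^{ij}$, gives
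\[
\binom k2\tm_k\le\tm+2(k-2)\sqrt{2\trel\tm}.
\]
With \eqref{eq:worst}, this shows that $t_k\le(1+o(1))\tm/\binom k2$ uniformly in $k\le k_0:=\lceil\log^2N\rceil$.

\emph{Step 2: the full system.} Let $S_j=\inf\{t:K_t\le j\}$. Integrating \eqref{eq:union} gives $\E S_{k_0-1}\le et_{k_0}(k_0\log N+2)=o(\tm)$. By the strong Markov property, for fixed $j\ge1$,
\begin{equation}\label{eq:Sj}
\E S_j\le o(\tm)+\sum_{j<k<k_0}t_k\le(2/j+o(1))\,\tm .
\end{equation}
The case $j=1$, Markov's inequality and \eqref{eq:submult} prove the tail bound.

\emph{Step 3: finitely many walks.} Fix $k$ and start $k$ independent walks from $\pi$. The Aldous--Brown inequality \cite{AB}, \cite[Proposition 3.23]{AF}, states that $|\p_\pi(T_A>t)-e^{-t/\E_\pi T_A}|\le\trel/\E_\pi T_A$ for every reversible chain, set $A$ and time $t$. Combining it for $\tau_2$ with the bound $\p(\tau_k\le t)\le\binom k2\p(\tau_2\le t)$ shows that $\tm_k$ is at least a constant times $\tm$.

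Put $r=\sqrt{\trel\tm}$. The same inequality now gives $\p(\tau_k\le r)\sim r/\tm_k$. The union bound and Step 1 then yield $\tm_k\sim\tm/\binom k2$. In particular $\tau_k/\tm$ is asymptotically exponential with rate $\binom k2$.

Let $V$ be the number of pairs that meet in a given time interval of length $r$. By stationarity,
\[
\p(V\ge2)\le\E V-\p(V\ge1)=o(r/\tm).
\]
Any time interval of length $O(\tm)$ is covered by $O(\tm/r)$ such intervals, overlapping by half. So whp only one pair meets during $[\tau_k,\tau_k+r/2]$. As $r/2\ge\trel\log^2N$, the conditional law of the $k-1$ survivors at time $\tau_k+r/2$, given the past at time $\tau_k$, is within $o(1)$ of $\pi^{\otimes(k-1)}$. Let $S_j^k$ be the time at which $k$ coalescing walks are reduced to at most $j$. By induction on $k$, $S_j^k/\tm$ converges in law to a sum of independent exponentials with rates $\binom i2$, $j<i\le k$.

\emph{Step 4: conclusion.} We can realise the $k$ walks inside the full system, so that $S_j^k\le S_j$. By \eqref{eq:Sj} and Fatou's lemma, $\limsup\E(S_j-S_j^k)/\tm\le2/k$. Letting $k\to\infty$ identifies the limit of $S_j/\tm$, and hence that of $K_{t\tm}$. Finally, the moment duality between Kingman's coalescent and the Wright--Fisher diffusion gives $\E[u^{K_t^\infty}+(1-u)^{K_t^\infty}]=\p(\Theta_1\le t)$, and we apply \eqref{eq:dual}.
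\end{proof}

\subsection{Trees with two wells}

Now let the network be a tree with two marked vertices $h_1\ne h_2$. Let $A_i$ consist of the vertices whose path to $h_{3-i}$ contains $h_i$, including $h_i$ itself. Let $P$ be the set of the remaining vertices, and put
\begin{equation}\label{eq:sigma}
m_i=m(A_i),\qquad R=R(h_1,h_2),\qquad\sigma=\frac{R\,m_1m_2}{m_1+m_2}.
\end{equation}
Let $\Delta$ be the largest of the following quantities: $R\,m(P)$ and, for $i=1,2$, the values of $\max_x\E_xT_{h_i}$ and $\tmeet$ in the subnetwork $A_i\cup P$.

\begin{proposition}\label{prop:wells}
Suppose that $\Delta\le N^{-\varepsilon}\sigma$ for some $\varepsilon>0$. Then, for every $t>0$,
\[
\p(K_{t\sigma}\ge3)\to0,\qquad\p(K_{t\sigma}=2)\to e^{-t},\qquad\p(\cons>t\sigma)\to2u(1-u)e^{-t}.
\]
Moreover, for large $N$ we have $\p(\coal>t\sigma)\le e^{1-t/2}$ for all $t$.
\end{proposition}

\begin{proof}
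\emph{Lower bound.} We use the standard coupling bound on the spectral gap. Let $\varphi$ be an eigenfunction for the eigenvalue $-1/\trel$. Start coalescing walks $X,X'$ at a maximum and a minimum of $\varphi$. Then
\[
e^{-t/\trel}(\max\varphi-\min\varphi)=\E[\varphi(X_t)-\varphi(X'_t)]\le\p(K_t\ge2)(\max\varphi-\min\varphi).
\]
The voltage $f$ with $f(h_1)=0$ and $f(h_2)=1$ is constant on each $A_i$. It satisfies $M\cE(f)=1/R$ and $M\operatorname{Var}_\pi f\ge m_1m_2/(m_1+m_2)$. Hence $\trel\ge\sigma$, and $\p(K_{t\sigma}\ge2)\ge e^{-t}$.

\emph{Crossing times.} Start a walk at $h_1$ and put $U_1=T_{h_2}$. Let $\ell$ be the time it spends at $h_1$ before $U_1$, divided by $m(h_1)$. Then $\ell$ is exponential with mean $R$. Measured by this local time, the excursions into $A_1\setminus\{h_1\}$ form a Poisson process. This process is independent of the excursions towards $h_2$, and hence of $\ell$. Its intensity measure gives mean occupation time $m(x)$ to each $x$. By the Markov property, it gives the squared length of an excursion the integral $2\sum_{x\in A_1}m(x)\E_xT_{h_1}\le2m_1\Delta$.

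Given $\ell$, the time spent in $A_1$ before $U_1$ thus has mean $m_1\ell$ and variance at most $2m_1\Delta\ell$. The time spent in $P$ has mean at most $R\,m(P)$. Since $Rm_1\ge\sigma$,
\[
\E|U_1-m_1\ell|\le\sqrt{2Rm_1\Delta}+\Delta=o(Rm_1).
\]
So $U_1/(Rm_1)$ is asymptotically standard exponential. The same holds for $U_2/(Rm_2)$, where $U_2$ is the crossing time from $h_2$ to $h_1$.

\emph{Upper bound.} Put $s=N^{-\varepsilon/2}\sigma$. Until it visits $h_{3-i}$, a walk started in $A_i\cup P$ can be coupled with the walk on that subnetwork. The following therefore hold uniformly in the starting points.
\begin{enumerate}[label=(\roman*)]
\item Whp a walk reaches $\{h_1,h_2\}$ by time $s$.
\item The probability that $U_i$ lies in a given interval of length $2s$ is $o(1)$, uniformly in the interval.
\item Two independent walks started in $A_i\cup P$ whp either meet by time $s$, or one of them visits $h_{3-i}$ by time $s$.
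\end{enumerate}
By (ii) and (iii), the probability that two walks reach the same marked vertex first and do not meet by time $s$ is $o(1)$. Among three walks, two reach the same marked vertex first. Hence $\max\p(\tau_3>s)\to0$, so that $t_3\le2s$ for large $N$. By \eqref{eq:union}, whp at most two walks remain at time $s\log^2N=o(\sigma)$.

Now consider two independent walks, and suppose that $X$ reaches $h_1$ first and $X'$ reaches $h_2$ first. Condition on their paths up to these times, which by (i) we may assume to be at most $s$. Let $U$ be the hitting time of $h_2$ by $X$, and $U'$ that of $h_1$ by $X'$. Up to shifts of at most $s$, these are independent copies of $U_1$ and $U_2$. As $\frac1\sigma=\frac1{Rm_1}+\frac1{Rm_2}$, the variable $(U\wedge U')/\sigma$ is asymptotically standard exponential. By (ii), whp $|U-U'|>s$.

If $U+s<U'$, both walks are in $A_2\cup P$ at time $U$, and $X'$ avoids $h_1$ until time $U+s$. By (ii), whp $X$ also avoids $h_1$ during $[U,U+s]$. By (iii), applied at the stopping time $U\wedge U'$, the walks whp meet by time $U+s$. The case $U'+s<U$ is symmetric. Altogether $\max\p(\tau_2>t\sigma)\le e^{-t}+o(1)$, and so $\p(K_{t\sigma}\ge2)\le e^{-t}+o(1)$. The claims now follow from \eqref{eq:dual} and \eqref{eq:submult}.
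\end{proof}

\section{Structural results for subcritical random graphs}\label{sec:structure}

Every $G_N\in\cG_{\beta,\gamma}$ can be coupled with the Chung--Lu graph so that the two agree whp; see \cite{J2} or \cite[Theorem 6.18]{vdH}. Our theorems assert convergence in distribution of functions of $G_N$, so from now on we work with the Chung--Lu graph. Then
\[
p_{ij}=\frac{w_iw_j}{\ell_N},\qquad\text{where}\quad w_i=\omega\Big(\frac Ni\Big)^\gamma,\quad\ell_N=\frac{\beta N}{(1-\gamma)^2}.
\]
We call $w_i$ the weight of $i$, and write $w(S)=\sum_{i\in S}w_i$. Note that $w([N])\sim\ell_N$. Fix $0<\delta<(\rho-1)/(3\rho-1)$, to be decreased in Section~\ref{sec:voter}, and put
\[
L=N^{\frac\gamma{2-2\gamma}}=N^{\frac1{2\rho}},\qquad w_*=L^{1-\delta}.
\]
A \emph{hub} is a vertex of weight at least $w_*$. Let $G^-$ be the graph induced on the other vertices, and $B(v)$ the component of $v$ in $G^-$, rooted at $v$. If $v$ is adjacent to a hub $h$, we call $B(v)$ a \emph{branch} at $h$. A \emph{link} is a path between two distinct hubs with no hub in its interior. We denote the weights of its ends by $w^+>w^-$.

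We first state the three results of this section.

\begin{proposition}\label{prop:rough}
The following hold whp.
\begin{enumerate}[label=(\alph*)]
\item Every path has at most $\log^2N$ edges. Every vertex has $\de(v)\le w_v\log^2N$. Every connected set $S$ with heaviest vertex $v$ has $w(S)\le w_v\log^2N$.
\item Every component that contains a hub is a tree with at most two hubs.
\item No link has $w^+\ge L^{1+2\delta}$.
\end{enumerate}
\end{proposition}

For a finite rooted tree $B$, taken up to isomorphism, let $n_h(B)$ be the number of neighbours $v$ of $h$ in $V(G^-)$ with $B(v)\cong B$. Write $\bullet$ for the tree with one vertex.

\begin{proposition}\label{prop:lln}
The following quantities tend to $0$ in probability:
\[
\max_{h\text{ hub}}\Big|\frac{\de(h)}{w_h}-1\Big|,\qquad
\max_{h\text{ hub}}\Big|\frac{n_h(\bullet)}{w_h}-\p(\xi=0)\Big|,\qquad
\max_{h:\,w_h\ge L^{1-\delta/2}}\ \sum_B|B|\,\Big|\frac{n_h(B)}{w_h}-\p(\T\cong B)\Big| .
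\]
\end{proposition}

To a link with $j\ge0$ interior vertices we attach the mark $(x,y,\mathbf d)$. Here $x=w^+/L$, $y=w^-/L$, and $\mathbf d\in\mathbb N^j$ lists the degrees of the interior vertices, starting at the heavier end.

\begin{proposition}\label{prop:links}
\begin{enumerate}[label=(\alph*)]
\item For all $j\ge0$ and $t>0$, the expected number of links with $j$ interior vertices and $y\ge t$ is at most $C\nu^jt^{-2\rho}$.
\item Fix $\varepsilon>0$. The point process of marks with $y\ge\varepsilon$ and $j\le1/\varepsilon$ converges in distribution, as a finite point process, to a Poisson process. Its intensity is the corresponding restriction of
\begin{equation}\label{eq:intensity}
\frac{\beta\omega^{2\rho}}{\gamma^2}\,\1_{\{x>y\}}(xy)^{-\rho-1}\dd x\dd y\ \otimes\ \sum_{j\ge0}\nu^j\operatorname{Law}(d_1,\dots,d_j).
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Comparison with a branching process}

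Comparing sums with integrals gives $\sum_iw_i\le\ell_N$, $\sum_iw_i^2\le\nu\ell_N$ and, for $x>0$,
\begin{equation}\label{eq:sums}
\sum_{w_i\ge x}\frac{w_i}{\ell_N}\le(x/\omega)^{-\rho},\qquad\sum_{w_i\ge x}\frac{w_i^2}{\ell_N}\le\nu(x/\omega)^{1-\rho}.
\end{equation}
Let $F$ be a graph with $k$ vertices and $e$ edges. The expected number of embeddings of $F$ in $G_N$ that send each $z$ into a prescribed set $V_z$ is at most
\begin{equation}\label{eq:count}
\ell_N^{k-e}\prod_{z\in V(F)}\ \sum_{i\in V_z}\frac{w_i^{\de_F(z)}}{\ell_N}.
\end{equation}
We regard $\T$ as a weighted tree: each vertex has an independent copy of $W$ as its weight, and a Poisson number of children with that mean.

\begin{lemma}\label{le:local}
Let $\phi$ be a function of finite rooted weighted graphs that is invariant under isomorphism, continuous in the weights, and satisfies $0\le\phi(B)\le Cw(B)$. Then
\[
\sum_{v\in V(G^-)}\frac{w_v}{\ell_N}\,\phi(B(v))\longrightarrow\E\phi(\T)\qquad\text{in probability.}
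\]
\end{lemma}

\begin{proof}
We use the standard exploration coupling, as in \cite{NR}. Choose two independent roots with probabilities proportional to weight, and explore their components. The weight of a vertex chosen in this way converges in law to $W$. By Poisson approximation, an explored vertex of bounded weight $w$ has, up to an error $o(1)$ in total variation, a Poisson$(w)$ number of new neighbours, chosen independently in the same way. In a bounded number of choices, whp no hub and no repeated vertex appears. Since $\T$ is almost surely finite, the two components converge in law to independent copies of $\T$. For bounded $\phi$, the first two moments of the sum therefore converge to $\E\phi(\T)$ and $(\E\phi(\T))^2$, which proves the claim.

Counting paths gives $\E\sum_v\frac{w_v}{\ell_N}w(B(v))\le\sum_{k\ge1}\nu^k=\E w(\T)$. Subtracting the bounded case $w(B)\wedge n$, we get
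\[
\limsup_{N\to\infty}\E\sum_v\frac{w_v}{\ell_N}\big(w(B(v))-n\big)^+\le\E(w(\T)-n)^+ .
\]
The right-hand side tends to $0$ as $n\to\infty$, so the general case follows by truncation.
\end{proof}

\subsection{Proofs for the Chung--Lu graph}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
(a) By \eqref{eq:count}, the expected number of paths with $k$ edges is at most $\ell_N\nu^{k-1}$. This proves the first claim. The second follows from $\E e^{\de(v)}\le e^{(e-1)w_v}$, $w_v\ge\omega$ and a union bound.

For the third, fix $v$. The weight of the component of $v$ in the graph induced on $\{v,\dots,N\}$ is dominated by the total weight of a branching process started from $v$. In this process an individual of type $i$ has a child of each type $j\ge v$ independently with probability $p_{ij}$. Let $\nu'=(1+\nu)/2$ and $A=1/(1-\nu')$. Define $\lambda>0$ by $\nu e^{A\lambda}=\nu'$, and put $s=\lambda/w_v$.

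We claim that the weight $Z_i$ of the first $n$ generations started from type $i\ge v$ satisfies $\E e^{sZ_i}\le e^{Asw_i}$. This is clear for the initial individual alone. Using $e^x-1\le xe^x$, the induction step is
\[
e^{sw_i}\prod_{j\ge v}\big(1+p_{ij}(e^{Asw_j}-1)\big)\le\exp\big(sw_i(1+A\nu e^{A\lambda})\big)=e^{Asw_i}.
\]
Thus the total weight exceeds $w_v\log^2N$ with probability at most $e^{A\lambda-\lambda\log^2N}$, and we sum over $v$.

(b) Suppose that a component contains a hub and a cycle. Then either a cycle passes through a hub, or a hub is joined by a path to a cycle without hubs. Apply \eqref{eq:sums} and \eqref{eq:count}, and sum over the lengths of the paths. The first configuration has expected number $O(w_*^{1-\rho})$. So has the second, because a vertex of degree three in $F$ that is not a hub contributes at most $\nu w_*$.

A tree with three hubs contains either a path with hubs at both ends and at an interior vertex, or three disjoint paths from a vertex of $G^-$ to hubs. Each has expected number $O(Nw_*^{1-3\rho})$. This is $o(1)$, since $N=L^{2\rho}$ and $2\rho<(1-\delta)(3\rho-1)$.

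(c) The expected number of such links is $O(Nw_*^{-\rho}L^{-(1+2\delta)\rho})=O(L^{-\rho\delta})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
The first claim follows from Chernoff's bound, because $\E\de(h)\sim w_h$ and $w_h\ge w_*$.

For the others, condition on $G^-$. For $\phi$ as in Lemma~\ref{le:local}, the sum of $\phi(B(v))$ over the neighbours $v\in V(G^-)$ of $h$ is then a sum of independent variables. Its mean is $w_h(\E\phi(\T)+o(1))$, where the error tends to $0$ in probability and does not depend on $h$. If $\phi$ is the indicator of a fixed tree, Chernoff's bound gives concentration simultaneously for all hubs.

Next let $\phi(B)=|B|\1_{\{|B|>n\}}$. By Proposition~\ref{prop:rough}(a), whp the summands are $\tO(w_*)$. For $w_h\ge L^{1-\delta/2}$, a deviation of $\varepsilon w_h$ then has conditional probability at most $\exp(-L^{\delta/3})$ for large $N$. So concentration holds simultaneously for these hubs. There are finitely many trees with at most $n$ vertices, and $\E(|\T|;|\T|>n)\to0$ as $n\to\infty$. This proves the last claim.
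\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:links}]
Part (a) is immediate from \eqref{eq:sums}, \eqref{eq:count} and $N=L^{2\rho}$.

For (b), Proposition~\ref{prop:rough}(b) allows us to discard the components of $G^-$ that are not trees, and to compute $\mathbf d$ in the union of $G^-$ and the link. Condition on $G^-$. The point process is then a sum of independent contributions: one for each possible edge between two hubs, and one for each tree component $B$ of $G^-$.

The number $V_B$ of edges from $B$ to hubs of weight at least $\varepsilon L$ is a sum of independent Bernoulli variables. By \eqref{eq:sums}, its mean is $e_B=O(w(B)N^{-1/2})$. The component $B$ contributes at most $\binom{V_B}2$ links, and
\[
\p(V_B\ge2)\le e_B^2,\qquad\E\Big[\binom{V_B}2;\,V_B\ge3\Big]\le e_B^3 .
\]
Since $w_*<N^{1/2-\varepsilon'}$ for some $\varepsilon'>0$, Proposition~\ref{prop:rough}(a) gives $\max_Be_B\to0$ in probability. By Lemma~\ref{le:local}, $\sum_Be_B^2$ is tight. Also $\max p_{ij}\to0$. Thus each contribution is rarely nonempty, and contributions with more than one point are negligible. By the law of small numbers, it suffices to show that the conditional intensity converges in probability.

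That intensity is the restriction of
\[
\sum_{h<h'}\frac{w_hw_{h'}}{\ell_N}\,\delta_{(w_h/L,\,w_{h'}/L)}\ \otimes\ \Big(\delta_\emptyset+\sum_{v}\frac{w_v}{\ell_N}\sum_{v'\in B(v)}w_{v'}\,\delta_{\mathbf d(v,v')}\Big),
\]
where $v$ and $v'$ are the first and last interior vertices of the link. The first factor is a Riemann sum. Substituting $h=N(xL/\omega)^{-1/\gamma}$, and likewise for $h'$, shows that it converges to the first factor of \eqref{eq:intensity}. It is tight in $x$ by \eqref{eq:sums}.

By Lemma~\ref{le:local}, the sum over $v$ converges to $\E\sum_{v'\in\T}w_{v'}\delta_{\mathbf d(o,v')}$, both on each sequence $\mathbf d$ and in total mass for each $j$. Consider $v'$ in generation $j-1$, and a test function $f$ of one degree. Each strict ancestor of $v'$ contributes the factor $\E[\xi f(1+\xi)]=\nu\E f(d_1)$. The vertex $v'$ contributes $\E[Wf(2+\xi)]=\E[\xi f(1+\xi)]$, which is the same. This gives the second factor of \eqref{eq:intensity}.
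\end{proof}

\section{Voter models}\label{sec:voter}

The two models can be treated together by means of three exponents:
\begin{align*}
\text{classical:}\quad& a_0=1\vee(1-\theta),&& a=1\vee(1-\theta),&& b=1\wedge\theta^+;\\
\text{discursive:}\quad& a_0=1,&& a=1\vee(2-\theta),&& b=1\wedge(2-\theta)^+ .
\end{align*}
Around a vertex of weight $w$, the mass will be of order $w^{a_0}$ and the meeting time roughly $w^b$. The time needed to cross between two such vertices will be at most roughly $w^a$. In both theorems,
\[
s_N:=N^\bc=N^{\gamma b}\vee L^a .
\]
We speak of a \emph{star phase} if $s_N=N^{\gamma b}$, and of a \emph{double star phase} if $s_N=L^a$. These are exactly the cases in which $\mathsf S$, respectively $\mathsf D$, appears in $X$. In a star phase $b>1/2$ and $a_0=1$. In a double star phase $\alpha=2\rho/a$.

Since $N^\gamma=L^{2-2\gamma}$ and $2-2\gamma>1$, we can choose $\delta$ so small that
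\begin{equation}\label{eq:delta}
\begin{gathered}
L^{1+3\delta}\le N^\gamma,\qquad L^{(1+2\delta)b}\le s_NL^{-\delta},\\
N^{\gamma b}\le s_NL^{-\delta}\ \text{ outside the star phases},\\
L^{(1+2\delta)a}\le s_NL^{-\delta}\ \text{ outside the double star phases}.
\end{gathered}
\end{equation}
Note also that $w_*^a\le s_NL^{-\delta}$.

Let $\cA_N$ be the event that the conclusions of Proposition~\ref{prop:rough} hold and the three quantities in Proposition~\ref{prop:lln} are at most $\varepsilon_N$. We let $\varepsilon_N\to0$ so slowly that $\cA_N$ holds whp. We work on $\cA_N$, and all estimates are uniform in the graph and in the component. Masses lie between $N^{-|1-\theta|}$ and $N^{|1-\theta|}$, so Section~\ref{sec:duality} applies to every connected subgraph.

A component with exactly one hub $h$ is a \emph{slow star} if $w_h^b\ge s_NL^{-\delta/4}$. For a component with two hubs $h_1,h_2$, where $w_{h_1}>w_{h_2}$, we use the notation \eqref{eq:sigma}. It is a \emph{slow double star} if $\sigma\ge s_NL^{-\delta/4}$. All other components are \emph{fast}.

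\subsection{Fast components}

Let $S$ be a connected set with heaviest vertex $v$. By Proposition~\ref{prop:rough}(a), its degrees sum to $\tO(w_v)$. From the definitions of $m$ and $c$ we get
\begin{equation}\label{eq:basic}
m(S)=\tO(w_v^{a_0}),\qquad 1/c(xy)\le2\de(x)^{a-a_0}\quad\text{for either end $x$ of an edge}.
\end{equation}
If $B$ is a branch at $h$, every edge of $B\cup\{h\}$ has an end in $B$. All paths have length $\tO(1)$, so \eqref{eq:hit} gives
\begin{equation}\label{eq:branch}
\max_{x\in B}\E_xT_h=\tO(w_*^a)\qquad\text{in the network }B\cup\{h\}.
\end{equation}
A hub $h$ has at least $n_h(\bullet)-1$ neighbours of degree one, and this number is of order $w_h$.

\begin{lemma}\label{le:crude}
Let $S$ be a connected subgraph whose heaviest vertex $h$ is a hub, and which contains all neighbours of $h$ of degree one. Let $H=\max_x\E_xT_h$ in the network $S$. Then $\tmeet(S)=\tO(H+w_h^b)$.
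\end{lemma}

\begin{proof}
By \eqref{eq:worst} and $\trel\le H$, it suffices to bound $\tm$. In the classical model with $\theta<0$, we have $1/\pi(h)=\tO(1)$ by \eqref{eq:basic}, and we use $\tm\le4H/\pi(h)$. In all other cases $M=\tO(w_h)$, and we apply \eqref{eq:leaves} to the neighbours of degree one. With $D=\de(h)$, the quantity $(m(h)+1)c_0$ equals $D^{1-\theta}+1$ in the classical model and $D^{\theta-1}+1$ in the discursive model. In both cases it is at least $D^{1-b}$.
\end{proof}

\begin{lemma}\label{le:fast}
\begin{enumerate}[label=(\alph*)]
\item Every fast component has $\tmeet=\tO(s_NL^{-\delta/4})$.
\item Every component with two hubs has $\Delta=\tO(s_NL^{-\delta})$ and $\sigma=\tO(w_{h_2}^a)$.
\item For large $N$, slow stars occur only in star phases, and their hubs have weight at least $L^{1+2\delta}$. Slow double stars occur only in double star phases, and their hubs have weight at least $L^{1-\delta/2}$.
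\end{enumerate}
\end{lemma}

\begin{proof}
(b) The set $P$ is empty or a branch at both hubs. In the second case every edge of the link has an end in $P$, so $R\,m(P)=\tO(w_*^a)$. In $A_i\cup P$, the hitting time of $h_i$ is bounded by \eqref{eq:branch}. By Lemma~\ref{le:crude} and Proposition~\ref{prop:rough}(c), the meeting time there is $\tO(w_*^a+L^{(1+2\delta)b})$. The bound on $\Delta$ follows from \eqref{eq:delta}. Every edge of the link has an end other than $h_1$, so $R=\tO(w_{h_2}^{a-a_0})$ and $\sigma\le Rm_2=\tO(w_{h_2}^a)$.

(a) Without hubs, $\tmeet\le\max\E_xT_y=\tO(w_*^a)$ by \eqref{eq:hit} and \eqref{eq:basic}. With one hub, we use \eqref{eq:branch} and Lemma~\ref{le:crude}.

With two hubs, $m_1$ is at least a constant times $w_{h_1}^{a_0}$, by the mass of $h_1$ or of its neighbours of degree one. Hence $m_2=\tO(m_1)$, and so $Rm_2=\tO(\sigma)$. A walk reaches one of the hubs in expected time $\tO(w_*^a)$, and $\E_{h_2}T_{h_1}\le R(m_2+m(P))$ by \eqref{eq:hit}. Lemma~\ref{le:crude} now gives $\tmeet=\tO(\sigma+w_*^a+w_{h_1}^b)=\tO(\sigma+s_NL^{-\delta})$.

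(c) Outside the star phases, $w_h^b\le N^{\gamma b}\le s_NL^{-\delta}$ for all $h$. In a star phase $b>1/2$, so the hub of a slow star has weight at least $N^\gamma L^{-\delta/2}\ge L^{1+2\delta}$. The claims on double stars follow from $\sigma=\tO(w_{h_2}^a)$, Proposition~\ref{prop:rough}(c) and \eqref{eq:delta}.
\end{proof}

\subsection{Stars}

\begin{lemma}\label{le:mass}
Let $w_h\ge L^{1-\delta/2}$. Let $A$ consist of $h$ and those of its branches that do not meet a link. Then $m(A)\sim\kappa w_h^{a_0}$.
\end{lemma}

\begin{proof}
At most one branch is omitted, and it has size $\tO(w_*)=o(w_h)$. In any other branch $B$, each vertex has degree one more than its number of children, so the degrees sum to $2|B|-1$.

In the discursive model, and in the classical model with $\theta\ge0$, we have $m(B)\le2|B|$. By Proposition~\ref{prop:lln}, the branches then have total mass asymptotic to $w_h\E m(\T)$, where degrees in $\T$ are counted in the same way. Here $\E m(\T)$ equals $1/(1-\nu)$ in the discursive model, and $\E[(1+\xi)^{1-\theta}]/(1-\nu)$ in the classical model. The mass of $h$ is $o(w_h)$, except in the classical model with $\theta=0$. There it is asymptotic to $w_h$, and $1+\frac{1+\nu}{1-\nu}=\frac2{1-\nu}$.

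In the classical model with $\theta<0$, the branches have total mass $\tO(w_*^{-\theta}w_h)=o(w_h^{1-\theta})$, while $m(h)\sim w_h^{1-\theta}$.
\end{proof}

Recall that $\Capa(B)$ was defined in the cases with $b=1$. When $b<1$ we set $\Capa(B)=2$. Then $\chi=\kappa^2\omega^b/\E\Capa(\T)$ in every star phase.

\begin{proposition}\label{prop:star}
A slow star with hub $h$ satisfies $\tm\sim\kappa^2w_h^b/\E\Capa(\T)$ and $\trel/\tm=\tO(L^{-3\delta/4})$.
\end{proposition}

\begin{proof}
Put $D=\de(h)\sim w_h$. By Lemma~\ref{le:mass}, $M\sim\kappa D$. Let $B$ be a branch with root $o$. Keeping only the edges from $(h,o)$ and $(o,h)$ to the diagonal gives a lower bound on $\Capa_D(B)$. The indicator of the diagonal, as a test function, gives an upper bound. The two bounds are
\[
2c(ho)(m(h)+m(o))\le\Capa_D(B)\le2\sum_{xy\in E(B\cup\{h\})}c(xy)(m(x)+m(y)).
\]
The right-hand side equals $2D^{1-\theta}+2\sum_{x\in B}\de(x)^{2-\theta}$ in the classical model. It equals $2D^{\theta-1}+2\sum_{x\in B}\de(x)^\theta$ in the discursive model. Since all degrees in $B$ are at most $D$, we obtain
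\begin{equation}\label{eq:cap}
D^{b-1}\Capa_D(B)\le6|B| .
\end{equation}
For fixed $B$ we have $D^{b-1}\Capa_D(B)\to\Capa(B)>0$ as $D\to\infty$. Indeed, the two bounds match when $b<1$, and the limit is the definition when $b=1$. In particular $0<\E\Capa(\T)<\infty$. By Proposition~\ref{prop:lln}, for each $n\le\infty$ the branches at $h$ satisfy
\begin{equation}\label{eq:capsum}
D^{b-2}\sum_{B:\,|B|\le n}\Capa_D(B)\longrightarrow\E\big(\Capa(\T);|\T|\le n\big).
\end{equation}

\emph{Lower bound on $\tm$.} The subnetworks $(B\cup\{h\})^2$ of the product network share only the vertex $(h,h)$. On each of them, let $f$ be the voltage that is $0$ on the diagonal and $1$ on the pairs with exactly one coordinate $h$. Put $f=1$ on pairs from different branches. Then $M^2\cE(f)=\sum_B\Capa_D(B)$.

The mean of $f$ lies between $1-\pi(h)-\max_B\pi(B)$ and $1$. It tends to $1$, because $m(h)=o(D)$ and $m(B)=\tO(w_*)$. Lemma~\ref{le:var} and \eqref{eq:capsum} give
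\[
M^2/\tm\le(1+o(1))\,D^{2-b}\,\E\Capa(\T).
\]
Thus $\tm$ is at least a constant times $w_h^b\ge s_NL^{-\delta/4}$. By \eqref{eq:branch}, $H=\max_x\E_xT_h=\tO(s_NL^{-\delta})$. Hence $\trel/\tm\le H/\tm=\tO(L^{-3\delta/4})$.

\emph{Upper bound on $\tm$.} Let $g$ be as in Lemma~\ref{le:hub}. It is symmetric, vanishes on the diagonal, and has $\cE(g)=1/\tm$. Fix $n<\infty$ and $\varepsilon\in(0,1)$. Call a branch $B$ good if $|B|\le n$ and $g(h,x)\ge1-\varepsilon$ for all $x\in B$.

In branches with at most $n$ vertices, the masses are bounded below by a constant depending on $n$. By \eqref{eq:hub}, only $O(HM/\tm)=o(D)$ of these branches fail to be good. On $(B\cup\{h\})^2$ with $B$ good, $(g/(1-\varepsilon))\wedge1$ is a test function for $\Capa_D(B)$. Therefore, by \eqref{eq:cap} and \eqref{eq:capsum},
\[
\frac{M^2}{\tm}\ge(1-\varepsilon)^2\sum_{B\text{ good}}\Capa_D(B)
=(1-\varepsilon)^2D^{2-b}\Big(\E\big(\Capa(\T);|\T|\le n\big)+o(1)\Big).
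\]
Letting $n\to\infty$ and $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Double stars}

Let $\Sigma_N=(\sigma_{N,1}\ge\sigma_{N,2}\ge\cdots)$ list the values $\sigma/s_N$ of the slow double stars, followed by zeros. Off $\cA_N$ we set $\Sigma_N=0$.

\begin{proposition}\label{prop:double}
In a double star phase, $\Sigma_N\xrightarrow{d}\Pi$ in $\ell^q$ for every $q>\alpha$.
\end{proposition}

\begin{proof}
On $\cA_N$, components with two hubs correspond bijectively to links. Consider a link whose mark $(x,y,\mathbf d)$ stays in a compact set, and let $j$ be the number of its interior vertices. By Lemma~\ref{le:mass}, $m_1\sim\kappa(xL)^{a_0}$ and $m_2\sim\kappa(yL)^{a_0}$. The resistance $R$ is the sum of $1/c$ along the link. Thus $\sigma/L^a=\psi(x,y,\mathbf d)+o(1)$, where
\[
\psi=\begin{cases}
\dfrac{\kappa\,(j+1)}{x^{-a}+y^{-a}}&\text{classical},\\[3mm]
\dfrac{\kappa}{x^{-1}+y^{-1}}\displaystyle\sum_{i=1}^{j-1}\frac2{\mathbf d_i^{\theta-1}+\mathbf d_{i+1}^{\theta-1}}&\text{discursive, }\theta>1,\\[4mm]
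\dfrac{2\kappa\,\1_{\{j=0\}}}{(x^{\theta-1}+y^{\theta-1})(x^{-1}+y^{-1})}&\text{discursive, }\theta<1 .
\end{cases}
\]
In the second case, the edges at a hub have resistance $o(1)$. In the third case, $R=O(1)=o(L^{1-\theta})$ unless the hubs are adjacent. The value $\theta=1$ does not belong to a double star phase. Links with $\psi>0$ are slow for large $N$, and those with $\psi=0$ contribute $o(1)$ to $\Sigma_N$.

The function $\psi$ is symmetric and homogeneous of degree $a$ in $(x,y)$. So the measure \eqref{eq:intensity} gives the set $\{\psi>t\}$ the mass
\[
t^{-\alpha}\,\frac{\beta\omega^{2\rho}}{2\gamma^2}\sum_{j\ge0}\nu^j\,\E\iint_{(0,\infty)^2}\1_{\{\psi(x,y,(d_1,\dots,d_j))>1\}}(xy)^{-\rho-1}\dd x\dd y .
\]
In the first two cases, we substitute $x^{-a}$ and $y^{-a}$ as variables and use Dirichlet's integral. For $r\ge0$ this gives
\[
\iint\1_{\{x^{-a}+y^{-a}<r\}}(xy)^{-\rho-1}\dd x\dd y=\frac{r^\alpha\,\Gamma(1+\alpha/2)^2}{\rho^2\,\Gamma(1+\alpha)} .
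\]
In the third case, we substitute $(x,y)=(rz,r(1-z))$. The integral for $j=0$ becomes
\[
\frac1{2\rho}\int_0^1\psi(z,1-z,\emptyset)^\alpha(z(1-z))^{-\rho-1}\dd z ,
\]
whose integrand is of order $z^{\rho-1}$ near $0$. As $\gamma\rho=1-\gamma$, in each case the mass is $\Lambda t^{-\alpha}$, with the value of $J$ given in the theorems. This value is positive and finite. For the second case, note that each summand in $\psi$ is at most $1$.

By Proposition~\ref{prop:links}(b), the part of $\Sigma_N$ that comes from links with $y\ge\varepsilon$ and $j\le1/\varepsilon$ converges in distribution to the corresponding part of $\Pi$. As $\varepsilon\to0$, that part converges to $\Pi$ in $\ell^q$, because $\sum_j\sigma_j^q<\infty$ almost surely. Decreasing rearrangement is a contraction in $\ell^q$, so it remains to show that the other links contribute little.

In a slow double star $w^-\ge L^{1-\delta/2}$. Hence $m_2\le C(w^-)^{a_0}$ by Lemma~\ref{le:mass}, and each edge of the link has an end of degree at most $2w^-$. By \eqref{eq:basic},
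\[
\sigma/L^a\le Rm_2/L^a\le C(j+1)y^a,
\]
now with no logarithmic factor. Since $aq>2\rho$, Proposition~\ref{prop:links}(a) gives
\[
\E\sum_{\text{links with }y<\varepsilon\text{ or }j>1/\varepsilon}\big(((j+1)y^a)\wedge1\big)^q
\le C\sum_{j\ge0}(j+1)^q\nu^j\big(\varepsilon^{aq-2\rho}+\1_{\{j>1/\varepsilon\}}\big).
\]
This bound does not depend on $N$ and tends to $0$ with $\varepsilon$. So the $\ell^q$-norm of the omitted part tends to $0$ in probability as $\varepsilon\to0$, uniformly in $N$.
\end{proof}

\subsection{Consensus time for the classical and the discursive voter model}

\begin{proof}[Proof of Theorems~\ref{thm:classical} and~\ref{thm:discursive}]
Fix $q>1/\bc$. By Proposition~\ref{prop:double} and Skorokhod's representation theorem, it suffices to consider a deterministic sequence of graphs for which $\cA_N$ holds for all large $N$. In a double star phase we may also assume that $\Sigma_N$ converges in $\ell^q$ to a fixed positive sequence $\Pi=(\sigma_j)$. Convergence then holds in $\ell^{q'}$ for all $q'\ge q$. The dynamics on different components are independent, so
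\begin{equation}\label{eq:product}
\p(\cons\le ts_N)=\prod_{\sC}\p(\cons(\sC)\le ts_N).
\end{equation}
We treat the three kinds of components in turn, for large $N$.

\emph{Fast components.} By \eqref{eq:dual}, \eqref{eq:union} and Lemma~\ref{le:fast}(a),
\[
\sum_{\sC\text{ fast}}\p(\cons(\sC)>ts_N)\le N^3\exp(1-tL^{\delta/5}).
\]
This tends to $0$ for every $t>0$, and is at most $e^{-t}$ for all $t\ge1$.

\emph{Slow stars.} These occur only in a star phase. There, for each fixed $i$, we have $w_i\ge L^{1+2\delta}$, so $i$ is the only hub in its component, and $\sC(i)$ is a slow star. By Proposition~\ref{prop:star}, $\tm(\sC(i))\sim\chi i^{-\bc}s_N$ uniformly over the slow stars $\sC(i)$ with hub $i$, and Proposition~\ref{prop:kingman} applies to them. Hence
\[
\p(\cons(\sC(i))\le ts_N)\to\p(\chi i^{-\bc}\Theta_i\le t)\qquad\text{for each fixed }i,
\]
and $\p(\cons(\sC(i))>ts_N)\le\exp(1-ti^\bc/(7\chi))$ for all slow stars and all $t$.

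\emph{Slow double stars.} These occur only in a double star phase. By Lemma~\ref{le:fast}(b), Proposition~\ref{prop:wells} applies to all of them. If $\sC_j$ is the one corresponding to $\sigma_{N,j}$, then
\[
\p(\cons(\sC_j)\le ts_N)\to1-2u(1-u)e^{-t/\sigma_j}=\p(\sigma_jY_j\le t)\qquad\text{for each fixed }j,
\]
and $\p(\cons(\sC_j)>ts_N)\le\exp(1-t/(2\sigma_{N,j}))$ for all $j$ and $t$.

For $q'\ge q$ we have $e^{-x}\le C_{q'}x^{-q'}$. The probability that a slow component with index larger than $n$ has not reached consensus by time $ts_N$ is therefore at most
\begin{equation}\label{eq:tail}
C_{q'}\,t^{-q'}\Big(\sum_{i>n}i^{-\bc q'}+\sum_{j>n}\sigma_{N,j}^{q'}\Big).
\end{equation}
This tends to $0$ when first $N\to\infty$ and then $n\to\infty$. We can thus pass to the limit factor by factor in \eqref{eq:product}, which gives $\p(\cons\le ts_N)\to\p(X\le t\mid\Pi)$ for all $t>0$.

Finally, \eqref{eq:tail} with $n=0$ and the bound for the fast components show that $\p(\cons>ts_N)\le C_{q'}t^{-q'}$ for all $t\ge1$ and all $q'\ge q$, uniformly in large $N$. So every power of $\cons/s_N$ is uniformly integrable, and its mean converges to the corresponding moment of $X$ given $\Pi$, which is finite.
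\end{proof}

\end{document}
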